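\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ccl}{\mathrm{ccl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that graphs without sparse cuts\\ have large complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Krivelevich and Nenadov, in the stronger form due to Li, Xu, and Zhou: for large $d$, an $n$-vertex graph with maximum degree at most $d$ and Cheeger constant $\Omega(d)$ has a complete minor of order
\[
	\Omega\left( \sqrt{\frac{nd}{\log d}} \right).
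\]
Every branch set comes from the same random walk. A double counting argument replaces the steps which previous proofs needed in order to keep the neighbourhoods of the branch sets large.
\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{minor} of a graph $G$ if its vertices can be represented by disjoint connected subsets of $V(G)$, called \emph{branch sets}, so that adjacent vertices of $H$ get sets joined by an edge of $G$. We write $\ccl(G)$ for the order of a largest complete minor of $G$.

The classical lower bound on this parameter, due to Kostochka \cite{kostochka} and Thomason \cite{thomason}, says that average degree $D$ forces $\ccl(G) = \Omega(D/\sqrt{\log D})$. One can say much more if $G$ is hard to disconnect. This has been studied for graphs without small separators \cite{ast,prs,cls,lin}, vertex expanders \cite{ks,kn-small}, random graphs \cite{fko}, and random regular graphs \cite{fko-regular}. Here we measure connectivity by the \emph{Cheeger constant}, which for a graph $G = (V,E)$ on $n \ge 2$ vertices is
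\[
	h(G) = \min \left\{ \frac{e(S, V \setminus S)}{|S|} \colon S \subseteq V,\ 1 \le |S| \le n/2 \right\}.
\]
The purpose of this note is to give a simple proof of the following result.

\begin{theorem} \label{thm:main}
	Given $\eps > 0$, one can choose $\beta > 0$ and $d_0$ so that, whenever $d \ge d_0$, every graph $G$ on $n \ge 2$ vertices with maximum degree at most $d$ and $h(G) \ge \eps d$ satisfies
	\[
		\ccl(G) \ge \beta \sqrt{\frac{nd}{\log d}}.
	\]
\end{theorem}

There is no restriction on how $d$ grows with $n$. The main theorem of Krivelevich and Nenadov \cite[Theorem 1.1]{kn} is the special case in which, additionally, every set $S$ of at most $\eps n$ vertices has $e(S, V \setminus S) \ge (1/2 + \eps)d|S|$. They observed that random graphs show the bound to be tight up to the value of $\beta$, and asked whether the additional assumption can be dropped. Li, Xu, and Zhou \cite{lxz} recently showed that it can. Thus the statement of Theorem \ref{thm:main} is known, and our contribution is the proof.

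Both earlier proofs find branch sets one at a time, each new set being routed through the neighbourhoods of old ones. The difficulty is that these neighbourhoods get used up along the way. Krivelevich and Nenadov discard a branch set once this happens, and control the losses through an extremal partition of the vertex set. This is where the constant $1/2$ enters. Li, Xu, and Zhou instead build a bipartite minor in two rounds. In the first round they grow sets with large neighbourhoods greedily, select a subfamily and trim the neighbourhoods so that no vertex lies in too many of them, and then discard the sets whose neighbourhoods largely fall inside other branch sets. What remains can withstand a much smaller second round, which relies on the hitting lemmas from \cite{kn}.

We keep the two rounds of \cite{lxz}, but reverse the aim of the first one: we make most vertices lie in \emph{many} of the neighbourhoods. Then it does not matter which vertices are used up later, as long as three quarters of the graph remains. To achieve this it suffices to aim each new set at the vertices which have so far been covered too few times, and the random walk needed for the second round does this job as well. No greedy growth, selection or trimming is needed, the two rounds have the same length, and very dense graphs require no separate treatment. The only results we quote in the proof are Cheeger's inequality and, for $d > \sqrt{n}$, the Kostochka--Thomason bound; both are also used in \cite{kn} and, directly or through \cite{kn}, in \cite{lxz}.

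\subsection{Applications}

The applications in \cite{kn} to jumbled graphs and to random regular graphs of large degree follow from Theorem \ref{thm:main} in the same way as there. We record the spectral one, in the form given in \cite{lxz}.

\begin{corollary}
	Let $\eps > 0$ and let $d$ be sufficiently large in terms of $\eps$. If $G$ is a $d$-regular graph on $n$ vertices whose second largest adjacency eigenvalue is $\lambda_2 \le (1 - \eps)d$, then $\ccl(G) = \Omega_\eps(\sqrt{nd / \log d})$.
\end{corollary}
\begin{proof}
	Every $S \subseteq V$ has $e(S, V \setminus S) \ge (d - \lambda_2)|S|(n - |S|)/n$ by \cite[Theorem 9.2.1]{as}. Hence $h(G) \ge \eps d/2$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Preliminaries}

We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. Logarithms are natural, and constants hidden in asymptotic notation depend only on $\eps$. We often use that $1 - e^{-x} \ge x/2$ for $0 \le x \le 1$.

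From now on $G = (V, E)$, $n$, $d$ and $\eps$ are as in Theorem \ref{thm:main}. The minimum degree of a graph is at least its Cheeger constant, so $\eps \le 1$ and $n \ge \eps d$. We fix
\[
	a = \eps/6, \qquad \gamma = a^2/4, \qquad c = \gamma a / 64.
\]

Here is the form of the Kostochka--Thomason bound that we use (see \cite{aks-minors} for a short proof).

\begin{theorem}[\cite{kostochka,thomason}] \label{thm:kt}
	There is an absolute constant $c_0 > 0$ such that every graph $H$ of average degree $D \ge 2$ has $\ccl(H) \ge c_0 D / \sqrt{\log D}$.
\end{theorem}

While removing branch sets from $G$ we need to retain a large expanding subgraph. For $w \ge 0$, call a set $U \subseteq V$ a \emph{$w$-core} if $|U| \ge 3n/4$, $h(G[U]) \ge ad$, and
\begin{equation} \label{eq:core}
	e(U, V \setminus U) \le d \bigl( w + a |V \setminus U| \bigr).
\end{equation}
One should think of $w$ as the number of vertices spent on branch sets so far. Note that $V$ is a $0$-core. The next lemma is a version of the standard procedure of cutting off poorly expanding sets; compare \cite{prs,sw}, the proof of \cite[Theorem 1.1]{kn}, and \cite[Lemma 3.1]{lxz}.

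\begin{lemma} \label{lemma:core}
	Let $U$ be a $w$-core and $T \subseteq U$. If $w + |T| \le w' \le an/4$, then $U \setminus T$ contains a $w'$-core.
\end{lemma}
\begin{proof}
	The set $U \setminus T$ has at least $n/4$ vertices and satisfies \eqref{eq:core} with $w'$ in place of $w$, since removing $T$ adds at most $d|T|$ edges to the cut. Let $U' \subseteq U \setminus T$ be a minimal set with these two properties, and put $Z = V \setminus U'$. As $\min\{|U'|, |Z|\} \ge |Z|/3$, we have
	\[
		2ad|Z| = \eps d |Z|/3 \le e(U', Z) \le d(w' + a|Z|).
	\]
	Thus $|Z| \le w'/a \le n/4$, that is, $|U'| \ge 3n/4$. If some $X \subseteq U'$ with $1 \le |X| \le |U'|/2$ had $e(X, U' \setminus X) < ad|X|$, then $U' \setminus X$ would have both properties as well, contrary to minimality. Hence $h(G[U']) \ge ad$.
\end{proof}

\subsection{Random walks}

The use of random walks as branch sets goes back to Krivelevich and Sudakov \cite{ks}. Part \ref{walk:miss} of the following lemma is the usual avoidance estimate for walks on expanders \cite{aks,afwz}. Part \ref{walk:dist} is the idea behind \cite[Lemma 3.1]{kn}, with large balls treated similarly to \cite[Appendix A]{wy}.

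\begin{lemma} \label{lemma:walk}
	Let $U$ be a $w$-core for some $w$, and let $t$ be a positive integer. There is a random connected set $R \subseteq U$ with $|R| \le 2t$ such that the following holds for every $S \subseteq U$, where $x = \gamma t |S| / n$ and distances are taken in $G[U]$:
	\begin{enumerate}[(i)]
		\item \label{walk:miss} $\Pr[R \cap S = \emptyset] \le e^{-x}$;
		\item \label{walk:dist} if $x \ge 1$, then $\E[\dist(R, S)] \le 2e^{-x}/a$.
	\end{enumerate}
\end{lemma}

We derive it from the discrete Cheeger inequality. Recall that the Laplacian of a graph is its diagonal degree matrix minus its adjacency matrix.

\begin{theorem}[\cite{dodziuk,alon,mohar}] \label{thm:cheeger}
	If $H$ has at least two vertices and maximum degree at most $d$, then the second smallest eigenvalue of its Laplacian is at least $h(H)^2/(2d)$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:walk}]
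	Let $L$ be the Laplacian of $G[U]$. The matrix $P = I - L/(2d)$ is symmetric and stochastic, its eigenvalues lie in $[0,1]$, and by Theorem \ref{thm:cheeger} the second largest one is at most $1 - \gamma$. Let $R$ be the set of vertices visited by a walk which starts at a uniformly random vertex of $U$ and makes $t$ steps according to $P$. Then $R$ is connected and $|R| \le t + 1 \le 2t$.

	Put $\sigma = |S|/|U|$ and note that $\gamma \sigma t \ge x$. If $y \in \mathbb{R}^U$ vanishes on $S$, then by the Cauchy--Schwarz inequality
	\[
		y^{\mathsf T} P y \le (1 - \gamma)\|y\|^2 + \gamma \frac{\langle y, \mathbf{1} \rangle^2}{|U|} \le (1 - \gamma \sigma) \|y\|^2.
	\]
	So the principal submatrix $Q$ of $P$ indexed by $U \setminus S$ has all eigenvalues in $[0, 1 - \gamma\sigma]$, and
	\begin{equation} \label{eq:miss}
		\Pr[R \cap S = \emptyset] = \frac{\mathbf{1}^{\mathsf T} Q^t \mathbf{1}}{|U|} \le (1 - \sigma) e^{-\gamma \sigma t} =: f(\sigma).
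	\end{equation}
	This gives \ref{walk:miss}.

	For \ref{walk:dist}, let $S_j$ be the set of vertices of $U$ within distance $j$ of $S$, and put $\sigma_j = |S_j|/|U|$. Since $G[U]$ has Cheeger constant at least $ad$ and maximum degree at most $d$,
	\[
		\sigma_{j+1} \ge \sigma_j + a \min\{\sigma_j, 1 - \sigma_j\}.
	\]
	It follows that $f(\sigma_{j+1}) \le e^{-a} f(\sigma_j)$. Indeed, neither factor of $f$ increases. If $\sigma_j \le 1/2$ then the second factor is multiplied by at most $e^{-a \gamma \sigma_j t} \le e^{-a}$, and otherwise the first one is multiplied by at most $1 - a \le e^{-a}$. Applying \eqref{eq:miss} to each $S_j$, we get
	\[
		\E[\dist(R,S)] = \sum_{j \ge 0} \Pr[R \cap S_j = \emptyset] \le \frac{f(\sigma)}{1 - e^{-a}} \le \frac{2e^{-x}}{a}. \qedhere
	\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We construct a bipartite minor with branch sets $A_1, \ldots, A_r$ on one side and $B_1, \ldots, B_r$ on the other. The new step is the proof of the following lemma, which supplies the first side and takes the place of \cite[Lemmas 3.2 and 3.3]{lxz}.

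\begin{lemma} \label{lemma:first}
	Suppose $d \ge 10/(ac)$, and let $t$ be a positive integer with $atd \le n$. Set
	\[
		r = \left\lfloor \frac{an}{20t} \right\rfloor \qquad \text{and} \qquad s = ctd.
	\]
	Then $r \ge an/(40t)$, and there are disjoint connected sets $A_1, \ldots, A_r$ and a $2tr$-core $U_r$ disjoint from them with the following property. For every $U \subseteq U_r$ of size at least $3n/4$, at least $cr/2$ indices $i$ satisfy $|N(A_i) \cap U| \ge s$.
\end{lemma}
\begin{proof}
	The bound on $r$ holds because $an/(20t) \ge a^2d/20 \ge 1$. Let
	\[
		p = \frac{\gamma a t d}{2n} = \frac{32s}{n} \le \frac{1}{2} \qquad \text{and} \qquad k = \frac{pr}{8} \ge \frac{acd}{10} \ge 1.
	\]
	Starting from $U_0 = V$, we choose for $i = 1, \ldots, r$ a connected set $A_i \subseteq U_{i-1}$ of size at most $2t$ and then, by Lemma \ref{lemma:core}, a $2ti$-core $U_i \subseteq U_{i-1} \setminus A_i$. Let $Y_i$ consist of the vertices of $U_i$ which have a neighbour in fewer than $k$ of the sets $A_1, \ldots, A_i$, so that $V = Y_0 \supseteq Y_1 \supseteq \ldots \supseteq Y_r$.

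	To choose $A_i$, consider the random set $R \subseteq U_{i-1}$ from Lemma \ref{lemma:walk}. Each $v \in Y_{i-1}$ has at least $ad$ neighbours in $U_{i-1}$, and by part \ref{walk:miss} the set $R$ contains one of them with probability at least $1 - e^{-2p} \ge p$. Let $A_i$ be an outcome of $R$ for which this happens for at least $p|Y_{i-1}|$ vertices $v \in Y_{i-1}$.

	Count the pairs $(i, v)$ such that $v \in Y_{i-1}$ and $v$ has a neighbour in $A_i$. Each $i$ is in at least $p|Y_r|$ pairs, and each $v$ is in at most $\lceil k \rceil < 2k$ pairs. Hence $pr|Y_r| < 2kn$, that is, $|Y_r| < n/4$.

	Now let $U \subseteq U_r$ have size at least $3n/4$. More than $n/2$ of its vertices lie outside $Y_r$, and so
	\[
		\sum_{i = 1}^r |N(A_i) \cap U| \ge \frac{kn}{2} = 2rs.
	\]
	The terms smaller than $s$ contribute at most $rs$, and no term exceeds $2td = 2s/c$. Therefore at least $cr/2$ terms are at least $s$.
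\end{proof}

The second round depends on the size of $d$. In the sparse case we extend each walk by shortest paths to the neighbourhoods it missed, as in \cite{kn}, and obtain a complete bipartite minor. In the dense case $\log d$ and $\log n$ have the same order so, as in \cite{ks,kn,lxz}, a minor of large average degree is enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $d_0 \ge 10/(ac)$ be sufficiently large in terms of $\eps$, and set
	\[
		t = \left\lceil \sqrt{\frac{n \log d}{\gamma c d}} \, \right\rceil \quad \text{if } d \le \sqrt{n}, \qquad\qquad
		t = \left\lceil \sqrt{\frac{n}{d}} \, \right\rceil \quad \text{if } d > \sqrt{n}.
	\]
	In both cases $t^2 d \ge n$, and also $atd \le n$. Indeed, in the first case $td/n = O(\sqrt{(\log d)/d})$, and in the second case $n \ge \eps d$ gives $t \le 2\sqrt{n/(\eps d)} \le 2n/(\eps d)$. Let $r$, $s$, $A_1, \ldots, A_r$ and $U_r$ be given by Lemma \ref{lemma:first}.

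	For $j = 1, \ldots, r$ we choose a connected set $B_j \subseteq U_{r+j-1}$ of size at most $3t$, and then a $(2tr + 3tj)$-core $U_{r+j} \subseteq U_{r+j-1} \setminus B_j$. Lemma \ref{lemma:core} allows this because $5tr \le an/4$. The $2r$ sets $A_i$ and $B_j$ are then pairwise disjoint.

	At step $j$, write $S_i = N(A_i) \cap U_{r+j-1}$ and call $i$ \emph{active} if $|S_i| \ge s$. However the sets $B_j$ are chosen, Lemma \ref{lemma:first} gives a set $I$ of at least $cr/2$ indices with $|N(A_i) \cap U_{2r}| \ge s$. As the cores are nested, these indices are active at every step. It remains to specify $B_j$. Let $R \subseteq U_{r+j-1}$ be the random set from Lemma \ref{lemma:walk}, and note that for every active $i$,
	\begin{equation} \label{eq:x}
		\frac{\gamma t |S_i|}{n} \ge \frac{\gamma c t^2 d}{n}.
	\end{equation}

	\paragraph{Sparse case $d \le \sqrt{n}$.}
	The right hand side of \eqref{eq:x} is at least $\log d \ge 1$, so Lemma \ref{lemma:walk}\ref{walk:dist} gives
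	\[
		\E\Bigl[ \sum_{i \text{ active}} \dist(R, S_i) \Bigr] \le \frac{2r}{ad} \le \frac{n}{10td} \le t.
	\]
	Take an outcome of $R$ for which the sum is at most $t$. Form $B_j$ by adding to $R$, for each active $i$, a shortest path from $R$ to $S_i$ in $G[U_{r+j-1}]$. Then $B_j$ is connected, has at most $3t$ vertices, and is joined by an edge to $A_i$ for every active $i$.

	In the end every $A_i$ with $i \in I$ is joined to every $B_j$. The sets $A_i \cup B_i$ for $i \in I$ are therefore connected and pairwise adjacent, and
	\[
		\ccl(G) \ge |I| \ge \frac{acn}{80t} = \Omega\left( \sqrt{\frac{nd}{\log d}} \right).
	\]

	\paragraph{Dense case $d > \sqrt{n}$.}
	The right hand side of \eqref{eq:x} is at least $\gamma c$, so by Lemma \ref{lemma:walk}\ref{walk:miss} the set $R$ meets $S_i$ with probability at least $\gamma c/2$ for each active $i$. Let $B_j$ be an outcome of $R$ which meets $S_i$ for at least this proportion of the active indices.

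	In the end every $B_j$ is joined to at least $\gamma c^2 r/4$ of the sets $A_i$. Thus $G$ has a minor on $2r$ vertices with average degree $D \ge \gamma c^2 r/4 = \Omega(\sqrt{nd})$. We have $D \ge 2$ since $d \ge d_0$, and $D \le n < d^2$. By Theorem \ref{thm:kt},
	\[
		\ccl(G) \ge \frac{c_0 D}{\sqrt{2 \log d}} = \Omega\left( \sqrt{\frac{nd}{\log d}} \right). \qedhere
	\]
\end{proof}

\section{Concluding remarks}

The assumption $d \ge d_0$, which is also part of \cite[Theorem 1.1]{kn}, matters in the proof of Lemma \ref{lemma:first}, where we need $k \ge 1$. For small $d$ the sets $A_i$ have too few neighbours altogether to cover most of the graph. The remaining range $3 \le d < d_0$ of the theorem of Li, Xu, and Zhou is covered by the bound $\ccl(G) = \Omega(\sqrt{n})$ from \cite[Theorem 1.2]{kn}, which we have neither used nor reproved.

Our proof allows $1/\beta$ and $d_0$ to be polynomial in $1/\eps$, and we have not tried to optimise the exponents. For minors of large average degree, a polynomial dependence was obtained by Wang and Yang \cite[Lemma 3.1]{wy}.

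Finally, Krivelevich and Nenadov \cite{kn-small} asked whether a complete minor of order $\Omega(\sqrt{nd/\log d})$ is already forced when all sets of size at most $\alpha n/d$, for a constant $\alpha > 0$, have vertex expansion at least $d$, with no assumption on the maximum degree. Each of our three lemmas uses the bound on the maximum degree, so the argument does not apply to this question as it stands.

\end{document}
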